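# Wild inference on whole impulse response paths in SVARs with unit and explosive roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a wild bootstrap sup-$t$ band for local projection impulse responses has asymptotically exact coverage over all horizons $h\le(1-\delta)T$, where $T$ is the sample size and $\delta>0$ is arbitrary. The result covers reduced-form and strongly identified structural responses, with arbitrary unit roots, cointegration, polynomial trends and conditionally heteroscedastic shocks. Explosive roots are allowed if they have geometric multiplicity one; otherwise even the innovation covariance is estimated inconsistently. For up to $T/\log^{16}T$ horizons, joint normality and exact coverage are uniform over all bounded nonexplosive coefficient matrices. A counterexample shows that exactness over the full range of horizons is not uniform.

**Keywords:** SVAR, local projections, simultaneous inference, long horizons, dependent wild bootstrap, unit roots, explosive roots.

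## 1 Introduction

Local projection (LP) estimates of impulse response functions (IRFs) (Jordà, 2005) are usually read as a curve, which calls for a band covering all plotted horizons at once. Gafarov, Karamysheva, Polbin and Skrobotov (2024, Theorems 3 and 5; hereafter GKPS) supply such a theory for persistent data. They prove joint asymptotic normality of LP estimates and of the moments used for structural identification, together with consistency of a dependent wild bootstrap (DWB). Their theorems concern a fixed number $H$ of horizons and a fixed nonexplosive vector autoregression (VAR). In applications, $H$ is often a sizable fraction of $T$ and the roots are unknown.

We extend this theory in three directions.

*All horizons.* Our main result, Theorem 4, shows that a bootstrap sup-$t$ band is asymptotically exact for every sequence $H\le(1-\delta)T$. This includes unit-root models at horizons proportional to $T$, where LP $t$-statistics are not even marginally normal.

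*Explosive roots.* We replace nonexplosiveness by the requirement that each explosive root have geometric multiplicity one. Every univariate autoregression and Lebesgue-almost every VAR satisfies it, and it is necessary for the joint limit theory.

*Uniformity.* For $H\le T/\log^{16}T$, the Gaussian and bootstrap approximations are uniform over bounded nonexplosive coefficients. Roots may approach the unit circle or each other at any rates. Uniform exactness fails on the full range of horizons, and we do not locate the precise boundary.

These gains have a price. All horizons are estimated on a common sample, and the bootstrap is a modified DWB with a shorter bandwidth. We also impose a nondegeneracy condition and somewhat stronger conditions on the external instrument.

Earlier long-horizon LP theory treats one horizon at a time. Montiel Olea and Plagborg-Møller (2021) prove uniform validity for $h=o(T)$ in a class of VARs integrated of order at most one, and note the failure at $h\propto T$ under a unit root. Xu (2026) allows unknown lag order and general martingale difference shocks, and uses the martingale form of the score that we also use. Velez (2023) studies a residual bootstrap, and Guo, Wang and Xu (2026) study overidentified LPs. Montiel Olea and Plagborg-Møller (2019) and Inoue, Jordà and Kuersteiner (2023) discuss bands for finitely many horizons. Maxima of many sample autocovariances of stationary series are studied by Xiao and Wu (2014). Our treatment of explosive regressors follows Anderson (1959) and Lai and Wei (1983). The role of geometric multiplicity is due to Nielsen (2008); see also Phillips and Magdalinos (2013). To our knowledge, exact simultaneous LP coverage with growing $H$ has not been established for nonstationary VARs.

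Section 2 gives the model and estimators. Section 3 develops the joint approximations, and Section 4 applies them to bands. Section 5 concludes. The Appendix proves the theorems, using lemmas proved in the Supplementary Appendix.

## 2 SVAR model with unit and explosive roots

### 2.1 Conditions on shocks and roots

We observe a scalar instrument $Z_t$ and an $n$-vector series
$$y_t=V\mu_t+A_1y_{t-1}+\dots+A_py_{t-p}+\eta_t,\qquad t=1,\dots,T,\tag{1}$$
where $\mu_t=(1,t,\dots,t^{k_0})'$ and $n,p,k_0$ are fixed and known. Let $\mathcal F_t=\sigma((\eta_s,Z_s):s\le t)$. The initial values $y_0,\dots,y_{1-p}$ are observed and $\mathcal F_0$-measurable.

Write $A=(A_1,\dots,A_p)$, let $F$ be its companion matrix, and put $B=(I_n,0,\dots,0)'$. The reduced-form IRFs are $C_h=B'F^hB$. We use $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_r$ for the $L^r$ norm, and $\ell=\log T$.

Structural identification uses $\vartheta=(\operatorname{vech}\Sigma,\beta_Z)$, where $\Sigma=\mathbb E\eta_t\eta_t'$ and $\beta_Z=\operatorname{Cov}(\eta_t\eta_{1t},Z_t)$. Define the stacked scores
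$$\zeta_t=\big(\operatorname{vech}(\eta_t\eta_t'-\Sigma),\ (\eta_t\eta_{1t}-\Sigma e_1)(Z_t-\mathbb EZ_t)-\beta_Z\big),$$
$$\chi_t=\big(\zeta_t,\ \operatorname{vec}\eta_t\eta_{t-1}',\dots,\operatorname{vec}\eta_t\eta_{t-J}'\big),$$
and let $\Omega_J$ be the long-run covariance matrix of $\chi_t$.

**Assumption 1.** For some $\epsilon>0$ and $q=8+2\epsilon$:

1. $(\eta_t,Z_t)$ is strictly stationary and strongly mixing, with $\alpha(j)=O(j^{-3(1+\epsilon)/\epsilon})$.
2. $\mathbb E[\eta_t\mid\mathcal F_{t-1}]=0$ and $\mathbb E[Z_t\eta_t\mid\mathcal F_{t-1}]=0$.
3. $\eta_t\in L^q$ and $(1+|\eta_t|^2)Z_t\in L^{q/2}$.
4. $\Sigma$ is nonsingular and $\inf_J\lambda_{\min}(\Omega_J)>0$.

If no instrument is used, delete $Z_t$ and $\beta_Z$ throughout. The mixing and moment conditions on $\eta_t$ are those of GKPS, read with a common $\epsilon$. They permit asymmetric conditional heteroscedasticity. The conditions on $Z_t$ strengthen their moment and orthogonality conditions. The bound on $\Omega_J$ permits studentization. For i.i.d. shocks it amounts to nonsingularity of $\operatorname{Var}\zeta_t$.

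**Assumption 2.** Every eigenvalue of $F$ with modulus above one has geometric multiplicity one.

Throughout, Assumption 1 holds for a fixed law of the shocks, and $1\le H\le(1-\delta)T$ for a fixed $\delta>0$. We consider two settings.

- **Setting F.** The coefficients and initial values do not vary with $T$, and Assumption 2 holds.
- **Setting U.** $A$ ranges over all matrices with $|A|\le\bar A$ for which $F$ has spectral radius at most one. Here $\bar A$ is any constant, and $V$ and the initial values are unrestricted. All statements are uniform over this set.

### 2.2 Local projection estimators

Let $N=T-H$ and $X_t=(y_{t-1}',\dots,y_{t-p}',\mu_t')'$. The LP estimator $\widehat C_h$ is the coefficient on $y_t$ in the regression of $y_{t+h}$ on $(y_t,X_t)$ over $t=1,\dots,N$. Let $\hat\eta_t$ be the residuals of $y_t$ on $X_t$ over these dates, and let $\hat\vartheta$ be the corresponding sample analog of $\vartheta$.

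Fix finitely many pairs $(v_i,b_i)$. Here $v_i\ne0$ is an $n$-vector, and $b_i$ is an $\mathbb R^n$-valued function, twice continuously differentiable near $\vartheta$, with $b_i(\vartheta)\neq0$ and Jacobian $\dot b_i$. The targets and their estimators are
$$\psi_{ih}=v_i'C_hb_i(\vartheta),\qquad\hat\psi_{ih}=v_i'\widehat C_hb_i(\hat\vartheta).$$
A constant $b_i$ gives reduced-form responses, and a Cholesky column gives recursive identification. The choice $b_i=\beta_Z/\beta_{Z1}$, with $\beta_{Z1}\ne0$, gives the volatility-based identification of GKPS. Components of $\vartheta$ are obtained, up to an additive constant, at $h=0$. Let $\mathcal H$ contain all $(i,h)$ with $0\le h\le H$, omitting $(i,0)$ when $v_i'\dot b_i(\vartheta)=0$.

Put $c_{is}=v_i'C_s$ and
$$\Gamma_0=N^{-1/2}\sum_{t=1}^N\zeta_t,\qquad\Gamma_j=N^{-1/2}\sum_{t=1}^N\eta_{t+j}\eta_t'\quad(1\le j\le H).$$
The leading term of the estimation error is
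$$L_{ih}=c_{ih}\dot b_i(\vartheta)\Gamma_0+\sum_{j=1}^hc_{i,h-j}\Gamma_j\Sigma^{-1}b_i(\vartheta),\qquad s_{ih}^2=\operatorname{Var}L_{ih}.\tag{2}$$
Its accuracy depends on the *effective length* $\Lambda_{ih}$ of the response:
$$\sigma_{ih}^2=\sum_{s=0}^h|c_{is}|^2,\qquad\Lambda_{ih}=\sigma_{ih}^{-2}\Big(\sum_{s=0}^h|c_{is}|\Big)^2\in[1,h+1].$$

**Theorem 1.** In Settings F and U, $s_{ih}\asymp\sigma_{ih}$ uniformly on $\mathcal H$, and
$$\max_{\mathcal H}\frac{|\sqrt N(\hat\psi_{ih}-\psi_{ih})-L_{ih}|}{s_{ih}(\Lambda_{ih}/T)^{1/4}}=O_p(1).$$

*Proof.* See Appendix A.1.

## 3 Gaussian and bootstrap inference on long IRFs

### 3.1 Inference on many horizons

The following heuristic example motivates the construction. It is not used in the proofs.

**Example 1.** Let $y_t=A_1y_{t-1}+\eta_t$ with standard normal shocks.

If $A_1=1$, the $t$-statistics resemble the normalized partial sums $h^{-1/2}\sum_{j\le h}\Gamma_j$. As in Darling and Erdős (1956), their maximum has order $\sqrt{\log\log H}$ and is spread over the dyadic scales of $h$. Normality fails only on the last few scales, which rarely attain the maximum.

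If $A_1=0$, every horizon matters. The maximum is near $\sqrt{2\log H}$ and fluctuates on the scale $1/\sqrt{\log H}$, so standard errors need relative accuracy $o(1/\log H)$. Inserting LP estimates in (2), as the GKPS scores do, gives a variance near $\sum_{s<h}\widehat C_s^2\approx1+h/N$ instead of $1$. We therefore estimate the coefficients in (2) by the VAR recursion, while keeping LP point estimates. ∎

### 3.2 Joint asymptotic normality

Call a nonrandom set $\mathcal I\subset\mathcal H$ *admissible* if $\max_{\mathcal I}\Lambda_{ih}=O(T/\ell^{16})$. Let $G$ be a centered Gaussian vector with the covariance of $(L_{ih}/s_{ih})_{\mathcal H}$.

**Theorem 2.** In Settings F and U, for admissible $\mathcal I$,
$$\sup_{\mathcal R}\Big|P\Big\{\big(\sqrt N(\hat\psi_{ih}-\psi_{ih})/s_{ih}\big)_{\mathcal I}\in\mathcal R\Big\}-P\{G_{\mathcal I}\in\mathcal R\}\Big|\to0,$$
where $\mathcal R$ ranges over hyperrectangles.

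*Proof.* See Appendix A.2.

For fixed $H$, this gives joint normality of the entire parameter vector of GKPS.

### 3.3 Dependent wild bootstrap

Heteroscedasticity materially affects the covariance of the $\Gamma_j$ only at short lags. We resample those lags by the DWB of Shao (2010) and use independent draws for the others.

**Algorithm 1.**

1. Choose an integer $J\asymp T^\gamma$ with $0<\gamma\le1/6$. Form $\hat\chi_t$, $J<t\le N$, from residuals and sample moments.
2. Draw $\nu_t=J^{-1/2}(z_t+\dots+z_{t-J+1})$ with i.i.d. standard normal $z_t$, and set
$$(\Gamma_0^*,\operatorname{vec}\Gamma_1^*,\dots,\operatorname{vec}\Gamma_J^*)=N^{-1/2}\sum_{t=J+1}^N\hat\chi_t\nu_t.$$
3. For $J<j\le H$, set $\Gamma_j^*=\hat\Sigma^{1/2}\mathcal N_j\hat\Sigma^{1/2}$, where the $n\times n$ matrices $\mathcal N_j$ have fresh independent standard normal entries.
4. Estimate (1) by least squares on all $T$ dates. From the estimate $\hat A$, compute recursive IRFs $\widetilde C_s$ and $\tilde c_{is}=v_i'\widetilde C_s$.
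5. Compute $L_{ih}^*$ from (2), with $(\tilde c,\Gamma^*,\hat\vartheta)$ in place of $(c,\Gamma,\vartheta)$.

Write $P^*$ for probability given the data, and let $\hat s_{ih}^2=\operatorname{Var}^*L_{ih}^*$.

**Theorem 3.** In Settings F and U, for admissible $\mathcal I$, Theorem 2 remains true with $\hat s_{ih}$ in place of $s_{ih}$, and
$$\sup_{\mathcal R}\big|P^*\{(L_{ih}^*/\hat s_{ih})_{\mathcal I}\in\mathcal R\}-P\{G_{\mathcal I}\in\mathcal R\}\big|\to_p0.$$

*Proof.* See Appendix A.3.

## 4 Applications to simultaneous bands

### 4.1 Joint inference using sup-$t$ critical values

Fix $\alpha\in(0,1)$. Let $CV_\alpha$ be the conditional $1-\alpha$ quantile of $\max_{\mathcal H}|L_{ih}^*|/\hat s_{ih}$. The sup-$t$ band is asymptotically exact if
$$P\big\{|\hat\psi_{ih}-\psi_{ih}|\le CV_\alpha\,\hat s_{ih}/\sqrt N\ \text{ for all }(i,h)\in\mathcal H\big\}\to1-\alpha.\tag{3}$$

**Corollary 1.** If $H\le T/\ell^{16}$, then (3) holds uniformly in Setting U. For any $H\le(1-\delta)T$, it holds uniformly over the part of Setting U with spectral radius at most $1-\ell^{16}/T$.

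*Proof.* See Appendix A.3.

For a fixed model, which is the framework of GKPS, neither restriction is needed.

**Theorem 4.** Under Assumptions 1 and 2, for every fixed model (1), every $\delta>0$ and every sequence $1\le H\le(1-\delta)T$, the band satisfies (3).

*Proof.* See Appendix A.4.

The researcher need not know which responses are stationary, integrated or explosive. With unit roots and $H\propto T$, the proof uses a separation of iterated-logarithm order, so convergence may be slow.

### 4.2 Limits of the results

**Theorem 5.**

(a) If a fixed model satisfies Assumption 1 but violates Assumption 2, then $\hat\Sigma$ is inconsistent. In particular, joint normality fails even for fixed $H$.

(b) For every $\varepsilon_0>0$, there are $\delta>0$ and a sequence of stable bivariate Gaussian VAR(1) models with bounded coefficients such that, for $H=\lfloor(1-\delta)T\rfloor$, the band for $(C_h)_{11}$ eventually has coverage at least $1-\varepsilon_0$. Thus Theorem 4 does not hold uniformly in Setting U.

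*Proof.* See Appendix A.5.

Part (a) is a form of the inconsistency found by Nielsen (2008).

## 5 Conclusion

Joint LP inference extends from finitely many horizons to any fixed fraction of the sample below one, and from nonexplosive VARs to all VARs whose explosive roots have geometric multiplicity one. For nonexplosive models with bounded coefficients it is uniform, except possibly when a horizon above $T/\log^{16}T$ is combined with a root very near the unit circle. Whether uniform exactness holds for every $H=o(T)$ remains open. Weak instruments and misspecified lag orders are outside these results.

# Appendix

## A Proofs of the main results

Uniform statements are proved along arbitrary parameter sequences. Unsubscripted $c,C$ denote positive constants, except in convolutions, which are written $*$. We suppress the index $i$.

Let $\eta$, $\eta_{+j}$ and $Z\eta$ be the matrices with rows $\eta_t'$, $\eta_{t+j}'$ and $Z_t\eta_t'$, for $t\le N$. Let $\mathsf P$ be the projector on the span of the regressors $X_t$, $t\le N$.

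For $a=(a_0,\dots,a_H)$, with $a_0$ a vector and the other $a_j$ being $n\times n$ matrices, put $|a|^2=\sum|a_j|^2$, $|a|_1=\sum|a_j|$ and
$$L(a)=a_0'\Gamma_0+\sum_{j\ge1}\operatorname{tr}(a_j'\Gamma_j).$$
Then $L_h=L(a^h)$, where $a_0^h=(c_h\dot b)'$, $a_j^h=c_{h-j}'b'\Sigma^{-1}$ for $1\le j\le h$, and $a^h_j=0$ for $j>h$.

### A.1 Proof of Theorem 1, linear representation

**Step 1.** For $h\ge1$, the recursion $c_h=\sum_lc_{h-l}A_l$ gives $|c_h|\le|A|\sigma_{h-1}$. Hence $|a^h|\asymp\sigma_h$, which also holds at any retained $h=0$. Lemma S3 gives $s_h\asymp|a^h|$.

**Step 2.** Iterating (1) shows that $y_{t+h}-\sum_{j=0}^hC_{h-j}\eta_{t+j}$ is linear in $X_t$. With $\hat b=b(\hat\vartheta)$, partitioned regression therefore gives
$$\sqrt N(\hat\psi_h-\psi_h)=c_h\sqrt N(\hat b-b)+\sum_{j=1}^hc_{h-j}\big(\Gamma_j-N^{-1/2}\eta_{+j}'\mathsf P\eta\big)\hat\Sigma^{-1}\hat b.\tag{4}$$

By Lemma S2(a), the first term is $c_h\dot b\Gamma_0+O_p(\sigma_hT^{-1/4})$. By (S1), $\max_h|\sum_{j\geq1}c_{h-j}\Gamma_j|/\sigma_h=O_p(T^{1/4})$. Replacing $\hat\Sigma^{-1}\hat b$ by $\Sigma^{-1}b$ in this part thus costs $O_p(\sigma_hT^{-1/4})$.

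Finally, Hölder's inequality and Lemma S1(a) give
$$\sum_{j=1}^h|c_{h-j}||\mathsf P\eta_{+j}|\le\Big(\sigma_h\sum_{s\le h}|c_s|\Big)^{1/2}\Big(\sum_{j=1}^H|\mathsf P\eta_{+j}|^4\Big)^{1/4}=\sigma_h\Lambda_h^{1/4}O_p(T^{1/4}).$$
Multiply by $N^{-1/2}|\mathsf P\eta|=O_p(T^{-1/2})$. All the $O_p$ factors are free of $h$, and $\Lambda_h\ge1$. ∎

### A.2 Proof of Theorem 2, asymptotic normality

On $\mathcal I$, the vectors $a^h/s_h$ satisfy the conditions of Lemma S5. The remainder in Theorem 1 is $O_p(\ell^{-4})$ there, and is negligible by (S5). ∎

### A.3 Proofs of Theorem 3 and Corollary 1, wild bootstrap

**Step 1.** Let $\hat a^h$ be the coefficient vector of $L_h^*$. Lemma S2 and Young's convolution inequality give $|\hat a^h-a^h|\le\sigma_h\sqrt{\Lambda_h/T}\,O_p(1)$. With Lemma S3, this yields
$$\max_{\mathcal I\times\mathcal I}\frac{|\operatorname{Cov}^*(L_h^*,L_{h'}^*)-\operatorname{Cov}(L_h,L_{h'})|}{s_hs_{h'}}=O_p(\ell^{-8}).$$
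In particular, $\max_{\mathcal I}|\hat s_h/s_h-1|=O_p(\ell^{-8})$. Lemma S4(b) proves the bootstrap claim. The statistics in Theorem 2 have maximum $O_p(\sqrt\ell)$, so replacing $s_h$ by $\hat s_h$ is negligible by (S5). This proves Theorem 3.

**Step 2.** Suppose $\mathcal H$ is admissible. The sampling and bootstrap laws of the maximum are then close in Kolmogorov distance to the continuous law of $\max|G_h|$. For any small $e>0$, $CV_\alpha$ lies between the $1-\alpha\mp e$ quantiles of that law with probability tending to one. This proves (3).

**Step 3.** If $H\le T/\ell^{16}$, then $\mathcal H$ is admissible. For the second claim, take $m=\lceil T/\ell^{16}\rceil$ and $\pi(z)=\det(I-F^mz)$. The eigenvalues of $F^m$ have modulus at most $e^{-1}$. Thus the coefficients of $\pi$ and of $1/\pi$ have absolute sums at most $C$.

By Cayley–Hamilton, $\Phi(z)=\pi(z^m)\sum_sc_sz^s$ is a polynomial of degree below $npm$. Therefore
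$$\sum_{s\le h}|c_s|\le C\sum_{s\le h}|\Phi_s|\le C\sqrt m\Big(\sum_{s\le h}|\Phi_s|^2\Big)^{1/2}\le C\sqrt m\,\sigma_h,$$
and $\mathcal H$ is again admissible. ∎

### A.4 Proof of Theorem 4, coverage over all horizons

**Step 1. Types of responses.** The matrix $(B,FB,\dots,F^{p-1}B)$ is invertible, so $|(c_s,\dots,c_{s+p-1})|\asymp|v'B'F^s|$. By the Jordan form, this either vanishes eventually or has exact order $s^r\rho^s$ for some $\rho>0$ and integer $r\ge0$.

Unless $\rho=1$, it follows that $\sup_h\Lambda_h<\infty$. If $\rho=1$, then
$$\sigma_h^2\asymp(h+1)^{2r+1},\qquad c_s=\sum_{\lambda}\lambda^sP_\lambda(s)+e_s.\tag{5}$$
Here the sum is over finitely many $|\lambda|=1$, the $P_\lambda$ are polynomials of degree at most $r$, and $\sum|e_s|<\infty$.

Put $H_0=T/\ell^{16}$. Let $\mathcal H_1$ contain the targets with $\rho=1$ and $h>H_0$. Its complement $\mathcal H_0$ is admissible. It suffices to show that, when $\mathcal H_1$ is nonempty, deleting it changes neither maximum with probability tending to one. Step 2 of A.3 then applies.

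**Step 2. Lower bound on $\mathcal H_0$.** Take a response with $\rho=1$ and horizons $h'\ge2h\ge2$. Since $a^h$ vanishes beyond lag $h$, Lemma S3 and (5) give
$$\operatorname{Var}(G_{h'}-G_h)\ge c\,\sigma_{h'-h-1}^2/\sigma_{h'}^2\ge c.$$
There are at least $c\ell$ dyadic horizons below $H_0$. Sudakov's inequality gives $\mathbb E\max_{\mathcal H_0}|G_h|\ge c\sqrt{\log\ell}$, and this maximum has variance at most one. By Theorem 3, the sample and bootstrap maxima over $\mathcal H_0$ both exceed $c\sqrt{\log\ell}$ with probability tending to one.

**Step 3. Upper bound on $\mathcal H_1$.** Write $L=c*\Xi$, with $\Xi_0=\dot b\Gamma_0$ and $\Xi_j=\Gamma_j\Sigma^{-1}b$. Put $S_k^\lambda=\sum_{j=1}^k\lambda^{-j}\Xi_j$. Summation by parts in (5) gives
$$|L_h|/\sigma_h\le Ch^{-1/2}\Big(|\Xi_0|+\sum_\lambda\max_{k\le h}|S_k^\lambda|\Big).$$
By (S1) and (S3), $\mathbb E\max_{k\le h}|S_k^\lambda|^4\le Ch^2$. The range $(H_0,H]$ meets $O(\log\ell)$ dyadic intervals. Summing fourth moments over them gives
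$$\max_{\mathcal H_1}|L_h|/\sigma_h=O_p((\log\ell)^{1/4}).\tag{6}$$
The remainder in Theorem 1 adds only $O_p(1)$.

**Step 4. Bootstrap and standard errors.** Define $\Xi^*$ analogously, so that $L^*=c*\Xi^*+c*\mathcal E*\Xi^*$ by Lemma S2(b). Conditionally, $\Xi^*$ is Gaussian with covariance of operator norm $O_p(1)$. The proof of (6) therefore applies to $c*\Xi^*$. For the second term,
$$\mathbb E^*\max_h\frac{|(c*\mathcal E*\Xi^*)_h|^2}{\sigma_h^2}\le\mathbb E^*\sum_{j\le H}|(\mathcal E*\Xi^*)_j|^2\le O_p(T)\sum_{s\le H}|\mathcal E_s|^2=O_p(1).$$

Lemma S3 gives $\hat s_h^2\ge c\sum_{s<h}|\tilde c_s|^2$ for all $h\ge1$, with probability tending to one. Also $c=\tilde c-\tilde c*D$ and $\sum_{s\le H}|D_s|=O_p(1)$. Hence $\max_{\mathcal H_1}\sigma_h/\hat s_h=O_p(1)$.

Both studentized maxima over $\mathcal H_1$ are thus $O_p((\log\ell)^{1/4})$, which is of smaller order than the bound in Step 2. ∎

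### A.5 Proof of Theorem 5, counterexamples

**Part (a).** Let an explosive eigenvalue $\lambda$ have two independent left eigenvectors. With $W$ as in (S6), there is a random left eigenvector $w$ such that $w^*W=0$. Here $w^*$ denotes the conjugate transpose. Normalize $g=B_1'w\ne0$ to have unit length.

By (S6), the complex span of the regressors contains $\phi_t=\sum_{j\ge0}\lambda^{-j}g^*\eta_{t+j}$. The ergodic theorem gives, uniformly over unit $g$,
$$N^{-1}\sum|\phi_t|^2=\frac{g^*\Sigma g}{1-|\lambda|^{-2}}+o_p(1),\qquad N^{-1}\sum\bar\phi_tg^*\eta_t=g^*\Sigma g+o_p(1).$$
Projecting on $\phi$ alone shows that $g^*\hat\Sigma g\le|\lambda|^{-2}g^*\Sigma g+o_p(1)$.

**Part (b), Step 1. The model.** Take i.i.d. $N(0,I_2)$ shocks, $y_0=0$, $V=0$, $k_0=0$, $v=b=e_1$ and
$$A=\begin{pmatrix}0&\kappa\\0&\rho\end{pmatrix},\qquad\rho=1-K/T,\quad\kappa^2=r(1-\rho^2),\quad r=R/\ell.$$
We choose $R$ large, then $K$ large, then $\delta$ small. Here $c_0=e_1'$ and $c_s=\kappa\rho^{s-1}e_2'$ for $s\ge1$. Thus $\sum_{s\ge1}|c_s|^2=r$ and, eventually, $(\sum|c_s|)^2\le3rT/K$.

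By Lemma S2(b) and the last statement of Lemma S1, there is $C_0$, free of $R,K,\delta$, such that eventually, with probability at least $1-\varepsilon_0/4$,
$$\sum_{s\le H}|\tilde c_s-c_s|^2\le\frac{C_0r}K,\qquad\Big(\sum_{s\le H}|\tilde c_s|\Big)^2\le\frac{C_0rT}K,\qquad\max_{1\le s\le H}|\tilde c_s|\le\frac{C_0}{\sqrt T}.$$
We work on this event.

**Step 2. The band.** By Lemma S3, $\operatorname{Cov}^*(L_h^*,L_{h+u}^*)=\sum_{s<h}\tilde c_s\tilde c_{s+u}'+O_p(T^{-c})$. For large $K$, it follows that $\hat s_h^2\ge1-O_p(T^{-c})$ for all $h$, and $\hat s_h^2\ge1+r/2$ for $h>2T/K$.

By Lemma S4(b), the $O_p(T^{-c})$ term can be dropped when approximating the bootstrap law. The off-diagonal correlations $\varrho_{hh'}$ are then at most $2r$ in modulus, with absolute row sums at most $2C_0rT/K$.

Let $\Phi$ be the standard normal distribution function and define $x_T$ by $\Phi(x_T)^H=(1-\alpha)/2$, so that $e^{-x_T^2}\asymp\ell/T^2$. By the normal comparison lemma (Leadbetter, Lindgren and Rootzén, 1983, Section 4.2), the probability that the one-sided maximum is at most $x_T$ differs from $\Phi(x_T)^H$ by at most
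$$C\sum_{h<h'}|\varrho_{hh'}|e^{-x_T^2/(1+|\varrho_{hh'}|)}\le CC_0Re^{5R}/K.$$
For large $K$, this implies $CV_\alpha\ge x_T$ outside an event of vanishing probability.

**Step 3. The estimation error.** The residuals sum to zero, so (4) gives, uniformly in $h$,
$$\sqrt N(\hat\psi_h-\psi_h)=(\Gamma_h)_{11}+\kappa(S_h-\rho^{h-1}S_1)+O_p(T^{-1/4}),$$
where $S_h=N^{-1/2}\sum_{t\le N}(y_{2,t+h-1}-y_{2,h})\hat\eta_{1t}$.

Let $S_h^0$ use $\eta_{1t}$ in place of $\hat\eta_{1t}$. The process $y_2$ is independent of $(\eta_{1t})$, and its increments over $u$ periods are Gaussian with variance at most $2u$. Hence $\|S_h^0\|_4\le C\sqrt N$ and $\|S_h^0-S_{h'}^0\|_4\le C|h-h'|^{1/2}$. Also
$$|S_h-S_h^0|\le|\mathsf P\eta|\max_{|t-s|\le N}|y_{2t}-y_{2s}|.$$
Applying (S3) on $O(1/\delta)$ intervals of length $N$ gives
$$\kappa\max_h|S_h|=O_p\big(\sqrt{RK}\,\delta^{1/4}\ell^{-1/2}\big),$$
with constants free of $R,K,\delta$. For small $\delta$, the estimation error is therefore within $\ell^{-1/2}/2$ of $(\Gamma_h)_{11}$ for all $h$, eventually with probability at least $1-\varepsilon_0/4$.

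**Step 4. Coverage.** On these events, noncoverage requires $|(\Gamma_h)_{11}|>x_T-\ell^{-1/2}$ for some $h\le2T/K$, or $|(\Gamma_h)_{11}|>x_T\sqrt{1+r/2}-\ell^{-1/2}$ for some larger $h$. By Lemma S5 we may replace the $(\Gamma_h)_{11}$ by independent standard normals. A union bound gives probability at most $C/K+Ce^{-R/2}+o(1)$, which can be made smaller than $\varepsilon_0/4$. ∎

# Supplementary Appendix

## S.A Standard inequalities

Write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. We have $L(a)=N^{-1/2}\sum_{t\le T}\xi_t(a)$, where
$$\xi_t(a)=a_0'\zeta_t1\{t\le N\}+\eta_t'u_t(a),\qquad u_t(a)=\sum_{j\ge1}a_j\eta_{t-j}1\{1\le t-j\le N\}.$$
Burkholder's inequality, $\|\sum d_t\|_r^2\le C\sum\|d_t\|_r^2$ for martingale differences and $r\ge2$, gives
$$\|u_t(a)\|_q\le C|a|,\qquad\|L(a)\|_4\le C|a|\quad\text{if }a_0=0.\tag{S1}$$

Suppose $X$ is $\mathcal F_0$-measurable and $Y$ depends on shocks dated $j$ or later. Then $|\operatorname{Cov}(X,Y)|\le C\alpha(j)^{1-1/r-1/s}\|X\|_r\|Y\|_s$ and $\|\mathbb E_0Y-\mathbb EY\|_2\le C\alpha(j)^{1/2-1/s}\|Y\|_s$ (Davidson, 1994, Chapter 14). We use these bounds with
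$$\alpha(j)^{1-4/q}\le Cj^{-8/3},\qquad\alpha(j)^{1-8/q}\le Cj^{-3/4},\tag{S2}$$
which follow from Assumption 1 for every $\epsilon>0$. In particular, $\|\Gamma_0\|_2\le C$.

The maximal inequality of Móricz (1976) gives
$$\|S_k-S_{k'}\|_4\le|k-k'|^{1/2}\text{ for all }k,k'\quad\Longrightarrow\quad\big\|\max_{k\le h}|S_k-S_0|\big\|_4\le Ch^{1/2}.\tag{S3}$$

For a locally square-integrable martingale $M$ with increments $d_t$, let $Q_\tau$ be the sum of $d_t^2$ and its conditional mean over $t\le\tau$. Bercu and Touati (2008, Theorem 2.1) prove that $P(|M_\tau|\ge x,\,Q_\tau\le y)\le2e^{-x^2/(2y)}$. Consider $T^{O(1)}$ martingales whose $Q_T$ are all at most $T^{O(1)}$ with probability tending to one. A union bound over them, over $\tau$ and over dyadic $y$ shows that, with probability tending to one, all of them satisfy
$$M_\tau^2\le C\ell(1+Q_\tau),\qquad\tau\le T.\tag{S4}$$
In each use below, the polynomial bound on $Q_T$ follows from Markov's inequality.

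Finally, Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1) states that a centered Gaussian vector with $O(T)$ unit-variance coordinates satisfies
$$\sup_x\{P(G\le x+e\mathbf1)-P(G\le x)\}\le Ce\sqrt\ell.\tag{S5}$$
Applied to $(G,-G)$, it shows that uniform perturbations of size $o_p(\ell^{-1/2})$ preserve a Gaussian approximation over rectangles.

## S.B Auxiliary lemmas

The first lemma compares the sample Gram matrix with a controllability Gramian, in the spirit of Simchowitz et al. (2018).

**Lemma S1.** In Settings F and U:

(a) $|\mathsf P\eta|+|\mathsf P(Z\eta)|=O_p(1)$ and $\sum_{j=1}^H|\mathsf P\eta_{+j}|^4=O_p(T)$.

(b) $\sum_{s=0}^H|(\hat A-A)F^sB|^2=O_p(1/T)$.

In Setting U, the bound on $|\mathsf P\eta|$ and the bound in (b) do not depend on $\delta$.

*Proof.* Choose a real basis in which $F=\operatorname{diag}(F_0,F_1)$, where $F_1$ contains the explosive eigenvalues and is absent in Setting U. Partition $B$ and $Y_t=(y_t',\dots,y_{t-p+1}')'$ accordingly.

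**Step 1. The nonexplosive block.** Let $\bar F$ be the $d\times d$ transition matrix of $(Y_{t-1}^0,\mu_t)$ without shocks. Its eigenvalues have modulus at most one. The entries of $\bar F^{t-1}$, as sequences in $t\le N$, span a nonrandom space $\mathcal D$ of dimension at most $d$ that contains the trends.

The Gramian $\mathcal G=\sum_{s=0}^TF_0^sB_0B_0'(F_0^s)'$ is positive definite, because $(B,\dots,F^{p-1}B)$ is invertible. Put $\Psi_s=\mathcal G^{-1/2}F_0^sB_0$ and $x_t=\sum_{s=0}^{t-2}\Psi_s\eta_{t-1-s}$. Then $\|x_t\|_q\le C$, and each coordinate of $Y_{t-1}^0-\mathcal G^{1/2}x_t$ lies in $\mathcal D$.

Take $m=\lfloor\theta N\rfloor$ with $0<\theta\le1/(4d)$, and let $\pi(z)=\det(I-\bar F^mz)=\sum\pi_iz^i$. Then $\pi_0=1$ and $\sum|\pi_i|\le2^d$. For $t>dm$, Cayley–Hamilton gives
$$\sum_i\pi_iz_{t-im}=0\quad(z\in\mathcal D),\qquad f_t:=\sum_i\pi_ix_{t-im}=\sum_{s<dm}\Phi_s\eta_{t-1-s},$$
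where $\Phi(z)=\pi(z^m)\Psi(z)$. The $i$th coefficient of $1/\pi$ is at most $(i+1)^d$ in modulus. Inverting the convolution up to lag $T$ gives
$$I=\sum_{s\le T}\Psi_s\Psi_s'\preceq C_\theta S,\qquad S=\sum_s\Phi_s\Phi_s'.$$

The vector $S^{-1/2}f_t$ is bounded in $L^q$, has covariance at least $\lambda_{\min}(\Sigma)I$, and depends on $dm$ consecutive shocks. By (S2), its sample second moments over $dm<t\le N/2$ have variance at most $C(m+1)/N$. Thus, with probability at least $1-C\theta-o(1)$,
$$\sum_{t\le N/2}(N^{-1/2}w'x_t+z_t)^2\ge4^{-d}N^{-1}\sum_{dm<t\le N/2}(w'f_t)^2\ge c_\theta|w|^2$$
for all $w$ and all $z\in\mathcal D$. The recursion for $z$, with $\theta=1/(4d)$, also gives $\sum_{t\le N}z_t^2\le C\sum_{t\le N/2}z_t^2$.

Let the columns of $U^0$ be an orthonormal basis of $\mathcal D$ and the coordinates of $N^{-1/2}x_t$. Then $|U^0|=O_p(1)$. Since $\theta$ is arbitrary, the last two inequalities and the triangle inequality show that the first $\lfloor N/2\rfloor$ rows of $U^0$ have smallest singular value bounded away from zero in probability.

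**Step 2. The explosive block.** With $W=Y_0^1+\sum_{s\ge1}F_1^{-s}B_1(V\mu_s+\eta_s)$,
$$Y_{t-1}^1=F_1^{t-1}W-\sum_{s\ge t}F_1^{t-1-s}B_1(V\mu_s+\eta_s).\tag{S6}$$
Fix a left eigenvector $w$ of $F_1$ with eigenvalue $\lambda$. Invertibility of $(B,\dots,F^{p-1}B)$ gives $g=B_1'w\ne0$. We claim that the event $\mathcal A=\{w^*W=0\}$ is null.

On $\mathcal A$, (S6) equates $\phi_{t+1}=\sum_{j\ge0}\lambda^{-j}g^*\eta_{t+1+j}$ with an $\mathcal F_t$-measurable variable. Let $p_t$ be the mass of the largest atom of the conditional law of $\phi_{t+1}$ given $\mathcal F_t$. Then $p_t\ge P(\mathcal A\mid\mathcal F_t)\to1$ on $\mathcal A$. The sequence $p_t$ is stationary and ergodic, so $P(\mathcal A)>0$ would force $p_0=1$ almost surely. This would give $\phi_1=\mathbb E_0\phi_1=0$, contradicting $g^*\Sigma g>0$.

Under Assumption 2 there are finitely many left eigenvectors up to scale. Almost surely none is orthogonal to $W$, so $W$ is cyclic for $F_1$.

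Let $U^1$ have rows $(F_1^{1-N}Y_{t-1}^1)'=(F_1^{t-N}W)'+O_p(e^{-cN})$, uniformly in $t\le N$. Its Gram matrix converges to $\sum_{s\ge0}F_1^{-s}WW'(F_1^{-s})'$, which is almost surely positive definite. Its first $\lfloor N/2\rfloor$ rows have norm $o_p(1)$.

**Step 3. Conclusion.** Put $U=(U^0,U^1)$. The first half of the rows bounds $|Uw|$ below by a multiple of $|w_0|$, up to $o_p(1)|w_1|$. Also $|Uw|\ge|U^1w_1|-|U^0||w_0|$. Together these give $\lambda_{\min}(U'U)^{-1}=O_p(1)$.

The span of $U$ contains the regressors. Therefore, for $0\le j\le H$,
$$|\mathsf P\eta_{+j}|\le O_p(1)\Big(|U^{0\prime}\eta_{+j}|+\sum_{t\le N}e^{-c(N-t)}|\eta_{t+j}|\Big),$$
with a common $O_p(1)$ factor. The bracket is bounded in $L^4$ by the Burkholder and Minkowski inequalities. The same argument in $L^2$ applies to the martingale differences $Z_t\eta_t$. This proves (a).

For (b), repeat the construction on all $T$ dates. Let $(w_0',w_1')$ be a row of $\hat A-A$ in the new basis. The corresponding fitted error has norm $O_p(1)$. It equals $U\tilde w$, where $\tilde w$ has subvectors $\sqrt T\mathcal G^{1/2}w_0$ and $(F_1^{T-1})'w_1$. Hence
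$$Tw_0'\mathcal Gw_0+|w_1'F_1^{T-1}|^2=O_p(1).$$
Now use $\sum_{s\le H}|w_0'F_0^sB_0|^2\le w_0'\mathcal Gw_0$ and $\sum_{s\le H}|w_1'F_1^sB_1|^2\le Ce^{-c\delta T}|w_1'F_1^{T-1}|^2$.

Without $F_1$, this argument does not involve $\delta$. Applied to a sample of length $N$, it also bounds $|\mathsf P\eta|$. ∎

**Lemma S2.** In Settings F and U:

(a) $\sqrt N(\hat\vartheta-\vartheta)=\Gamma_0+O_p(T^{-1/4})$.

(b) $C=\widetilde C-\widetilde C*D$ and $\widetilde C=C+C*\mathcal E$ for matrix sequences with $D_0=\mathcal E_0=0$ and $\sum_{s\le H}(|D_s|^2+|\mathcal E_s|^2)=O_p(1/T)$.

*Proof.* (a) We have $\hat\eta-\eta=-\mathsf P\eta$. By Lemma S1(a), the sums of $|\hat\eta_t-\eta_t|^2$, of $\eta_t(\hat\eta_t-\eta_t)'$ and of $Z_t\eta_t(\hat\eta_t-\eta_t)'$ are $O_p(1)$. Since $\max_t|Z_t|=O_p(T^{1/4})$, using residuals changes $N\hat\vartheta$ by $O_p(T^{1/4})$. Using sample means for centering changes it by $O_p(1)$.

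(b) Put $D_s=(\hat A-A)F^{s-1}B$. As formal power series, $(I-\sum_l\hat A_lz^l)C(z)=I-D(z)$. Both identities follow with $I+\mathcal E(z)=(I-D(z))^{-1}$.

Let $d=\sum_{s\le H}|D_s|^2=O_p(1/T)$ and $e_s=\sum_{r\le s}|\mathcal E_r|^2$. Since $\mathcal E=D+D*\mathcal E$, Cauchy–Schwarz gives $e_s\le(1+2d)e_{s-1}+2|D_s|^2$. Hence $e_H\le2d\exp(2dH)=O_p(1/T)$. ∎

**Lemma S3.** Let $\Gamma$ stack $\Gamma_0,\dots,\Gamma_H$. The eigenvalues of $\operatorname{Cov}\Gamma$ eventually lie in $[c,C]$. In Settings F and U, $\|\operatorname{Cov}^*\Gamma^*-\operatorname{Cov}\Gamma\|_{\rm op}=O_p(T^{-c})$.

*Proof.* The upper eigenvalue bound follows from (S1) and (S2). It suffices to compare both matrices with $\operatorname{diag}(\Omega_J,\Sigma\otimes\Sigma,\Sigma\otimes\Sigma,\dots)$, restricted to lags at most $H$.

**Step 1. Population covariance.** All coordinates of $\chi_t$ other than $\zeta_t$ are martingale differences. Unit linear combinations of $\chi_t$ are bounded in $L^{q/2}$. By (S2), the lag-$r$ autocovariance of $\chi_t$ thus has operator norm $O(r^{-8/3})$, uniformly in $J$. Consequently, the block of $\operatorname{Cov}\Gamma$ with lags at most $J$ differs from $\Omega_J$ only by edge terms of size $O(J/N)$ per entry.

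Now let $a,\tilde a$ be unit vectors, with $a$ supported on lags above $J$. Splitting $\tilde a$ leaves three cases, each handled by (S2).

- If $\tilde a$ is supported above $J/2$, replacing $\eta_t\eta_t'$ by $\Sigma$ in $\mathbb E[u_t(a)'\eta_t\eta_t'u_t(\tilde a)]$ costs $O(J^{-8/3})$. The resulting covariance is $\sum_j\operatorname{tr}(a_j'\Sigma\tilde a_j\Sigma)$.
- If $\tilde a$ is supported on $1\le j\le J/2$, the same expectation is $O(J^{-8/3})$, because $\mathbb Eu_t(a)=0$.
- If only $\tilde a_0$ is nonzero, the terms $\mathbb E[\zeta_{t+r}\eta_t'u_t(a)]$ vanish for $r<0$ and are $O(\max(r,J)^{-8/3})$ otherwise.

The total error in operator norm is $O(1/J+J^2/N)$.

**Step 2. Bootstrap covariance.** Beyond lag $J$, use $\hat\Sigma-\Sigma=O_p(T^{-1/2})$. The remaining block is $N^{-1}\hat\chi'\mathcal K\hat\chi$, where $\mathcal K_{ts}=(1-|t-s|/J)_+$ and $0\preceq\mathcal K\preceq JI$.

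First use $\chi$ in place of $\hat\chi$. The bias is $O(1/J+J/N)$ in operator norm. Products of two scores are bounded in $L^{q/4}$, so (S2) bounds the variance of each sample autocovariance entry by $C(J+N^{1/4})/N$. There are $O(J)$ autocovariance matrices, each of dimension $O(J)$. The random error is therefore $O_p(J^2N^{-3/8})=O_p(T^{-1/24})$.

Finally, $\max_t|\eta_t|^2=O_p(T^{1/4})$ and $\max_t(1+|\eta_t|^2)(1+Z_t^2)=O_p(T^{1/2})$. Lemmas S1 and S2 give $|\hat\chi-\chi|^2=O_p(JT^{1/4}+T^{1/2})$. The effect on the covariance is $O_p(\sqrt{J/N}\,|\hat\chi-\chi|)=O_p(T^{-1/6})$. ∎

The next lemma is a high-dimensional martingale central limit theorem. For general results of this kind see Belloni and Oliveira (2018) and, with entrywise control of the quadratic variation, Su and Sun (2026). We prove the version we need. Write $|\cdot|_\infty$ for the largest absolute entry.

**Lemma S4.** Let $G$ be centered Gaussian with $O(T)$ unit-variance coordinates.

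(a) Let $m_1,\dots,m_K$, $K\le T$, be vector martingale differences. Put $\omega_k=\mathbb Em_km_k'$, $M_k=\sum_{i\le k}m_i$ and $R_k=\sum_{i\le k}(m_im_i'-\omega_i)$. Suppose
$$\max_k|R_k|_\infty=O_p(\ell^{-5}),\qquad\sum_k\mathbb E|m_k|_\infty^3=O(T^{-c}),\qquad\Big|\sum_k\omega_k-\operatorname{Cov}G\Big|_\infty=O(\ell^{-5}).$$
Then $\sup_{\mathcal R}|P(M_K\in\mathcal R)-P(G\in\mathcal R)|\to0$.

(b) The same conclusion holds with $M_K$ replaced by any centered Gaussian vector whose covariance is entrywise within $O(\ell^{-5})$ of $\operatorname{Cov}G$.

*Proof.* **Step 1. Smoothing.** After appending the negatives of all coordinates, it suffices to consider sets $\{y\le x\}$. Put $\beta=\ell^{1.7}$ and
$$\phi(y)=\exp\{-\textstyle\sum_ie^{\beta(y_i-x_i)}\}.$$
Up to $o(1)$, $\phi$ lies between the indicators of $\{y\le x\mp\ell^{-0.6}\mathbf1\}$. By (S5), it is enough to compare expectations of $\phi$, uniformly in $x$.

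With $u=-\log\phi$, the chain rule bounds the sum of the absolute $j$th partial derivatives by
$$\beta^j\sum_{\Pi}e^{-u}u^{|\Pi|}\le\beta^j\sum_\Pi|\Pi|!\le(j\beta)^j,\tag{S7}$$
where $\Pi$ runs over the partitions of $\{1,\dots,j\}$. Gaussian interpolation now gives an error $O(\beta^2\ell^{-5})=o(1)$ in (b). In (a), we may therefore work with the Gaussian law of covariance $\sum\omega_k$.

**Step 2. A compensated test function.** Put $\Delta=\ell^{-4.5}$, $r=\lceil\ell\rceil$ and $\theta=2er\beta^2\Delta\to0$. For a matrix $R$, let $\partial_R=\frac12\sum R_{ij}\partial_i\partial_j$. With $\mathcal N$ standard normal, define
$$f_r(y,R,S)=\sum_{i=0}^r\frac{(-\partial_R)^i}{i!}\,\mathbb E\phi(y+S^{1/2}\mathcal N).$$
Suppose $|R|_\infty\le\Delta$ and $j\le6$. By (S7), the absolute $j$th derivatives of the $i$th summand sum to at most
$$\frac{(\Delta/2)^i}{i!}\{(2i+j)\beta\}^{2i+j}\le C\beta^j(i+1)^j\theta^i.\tag{S8}$$
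The corresponding sum for $f_r$, or for any of its partial sums, is at most $C\beta^j$.

**Step 3. Telescoping.** Let $S_k=\sum_{i>k}\omega_i$. Let $\tau$ be the first $k$ with $|R_k|_\infty>\Delta$, or $K+1$ if there is none. For $k<\tau$, put $\delta_k=R_k-R_{k-1}$ and
$$g_k(s)=f_r(M_{k-1}+sm_k,\ R_{k-1}+s^2\delta_k,\ S_{k-1}-s^2\omega_k),\qquad0\le s\le1.$$
The heat equation gives $g_k'(0)=m_k'\nabla f_r$ and $g_k''(0)/2=\partial_{\delta_k}(f_r-f_{r-1})$. By (S8), the second-order terms sum to $O(Tr^2\theta^r)=o(1)$.

Put $z_k=\beta(|m_k|_\infty+|\omega_k|_\infty^{1/2})$. For $k<\tau$ we have $|\delta_k|_\infty\le2\Delta$, so $z_k\le C$. Then (S8) gives $|g_k'''|\le Cz_k^3$, and $\sum_k\mathbb Ez_k^3=o(1)$.

The first-order terms summed through $\tau\wedge K$ have mean zero. Omitting the term at $\tau$ changes this mean by at most $C\beta\,\mathbb E\max_k|m_k|_\infty=o(1)$. Hence
$$\mathbb Ef_r(M_{\tau-1},R_{\tau-1},S_{\tau-1})=\mathbb E\phi(S_0^{1/2}\mathcal N)+o(1).$$
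The variable on the left is bounded. By (S8), it equals $\phi(M_K)+O(\theta)$ on $\{\tau=K+1\}$, an event whose probability tends to one. ∎

**Lemma S5.** Consider $O(T)$ nonrandom vectors $a$ with $|a|\le C$, $|a|_1^2\le C\Lambda$ and $\operatorname{Var}L(a)=1$, where $\Lambda=T/\ell^{16}$. Uniformly over rectangles, the law of $(L(a))_a$ differs by $o(1)$ from the centered Gaussian law with the same covariance.

*Proof.* Put $g_i=\lceil\ell^{24^i}\rceil$ for $i=1,\dots,4$. Divide time into blocks $I_k$ of length $g_1$, and let $I(t)$ be the block containing $t$. For block endpoints $\tau$, define
$$Q_\tau(a,\tilde a)=N^{-1}\sum_{t\le\tau}\sum_{t'\in I(t)}\xi_{t'}(a)\xi_t(\tilde a).$$
Steps 1–3 prove that
$$\max_{a,\tilde a,\tau}|Q_\tau(a,\tilde a)-\mathbb EQ_\tau(a,\tilde a)|=O_p(\ell^{-5}).\tag{S9}$$

**Step 1. Two uniform bounds.** Let $\kappa_t=|\eta_t|^2+\mathbb E_{t-1}|\eta_t|^2$, which is bounded in $L^4$. By (S4), $|u_t(a)|^2\le C\ell(1+\sum_j|a_j|^2\kappa_{t-j})$ for all $t$ and $a$, with probability tending to one. Jensen's inequality gives
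$$\max_a\sum_t|u_t(a)|^4=O_p(T\ell^2).\tag{S10}$$

Next let $w_t$ depend on shocks dated within $g/2$ of $t$, with $\|w_t\|_{q/4}\le C$. Let $z$ range over polynomially many sequences such that $z_t$ is $\mathcal F_{t-g}$-measurable, $\|z_t\|_2\le C$ and $\max_z\sum z_t^2=O_p(T\ell^2)$. Then
$$\max_{z,\tau}\Big|N^{-1}\sum_{t\le\tau}(w_t-\mathbb Ew_t)z_t\Big|\le O_p(\ell^2)\Upsilon_w,\qquad\mathbb E\Upsilon_w\le C(g^{-3/8}+gT^{4/q-1/2}).\tag{S11}$$

To prove this, write $w_t-\mathbb Ew_t=d_t+e_t$ with $d_t=w_t-\mathbb E_{t-g}w_t$. By (S2), $\|e_t\|_2\le Cg^{-3/8}$, and Cauchy–Schwarz handles $\sum e_tz_t$. Along each residue class modulo $2g$, the terms $d_tz_t$ are martingale differences. Apply (S4) to each class and use
$$\mathbb E\max_t(1+d_t^2+\mathbb E_{t-g}d_t^2)^{1/2}\le CT^{4/q}.$$
The $O_p(\ell^2)$ factor is common to all the $w$ used below. The same decomposition shows that each normalized sum in (S11) has expectation $O(g^{-3/8})$.

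**Step 2. Replacing recent shocks by their means.** Split each vector into its parts on $0\le j\le g_2$, on $g_2<j\le g_3$ and on $j>g_3$. By bilinearity and symmetry, three cases remain. In each, expand $Q_\tau$ over the offset $t'-t$ and over coordinates into sums $N^{-1}\sum w_tz_t$, as in the table. A "score" means a coordinate of $\zeta_t$ or of $\eta_t\eta_{t-j}'$. Bounded nonrandom coefficients and indicators are absorbed in $z_t$.

| Case | Supports of $a$ and $\tilde a$ | $w_t$ | $z_t$ | Number of sums | Gap $g$ |
|---|---|---|---|---|---|
| I | both $\le g_3$ | product of two scores | nonrandom | $O(g_1g_3^2)$ | $g_4$ |
| II | $\le g_2$ and $>g_3$ | score times entry of $\eta_t$ | entry of $u_t(\tilde a)$ | $O(g_1g_2)$ | $g_3$ |
| III | both $>g_2$ | entry of $\eta_{t'}\eta_t'$ | entry of $u_{t'}(a)u_t(\tilde a)'$ | $O(g_1)$ | $\lfloor g_2/2\rfloor$ |

In each case the number of sums is $O(g^{1/8})$. By (S10) and (S11), replacing $w_t$ by $\mathbb Ew_t$ changes $Q_\tau$ uniformly by $O_p(\ell^2g^{-1/4})=o_p(\ell^{-5})$. It changes $\mathbb EQ_\tau$ by $o(\ell^{-5})$.

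**Step 3. The remaining terms.** In Case I, what remains is nonrandom.

In Case II it is $N^{-1}\sum_{t\le\tau}\varrho_t'u_t(\tilde a)$, with $\varrho_t=\mathbb E[\eta_t\sum_{t'\in I(t)}\xi_{t'}(a)]$. The martingale part of $\xi_{t'}(a)$ contributes only at $t'=t$, and the contribution of $\zeta_{t'}$ is summable by (S2). So $|\varrho_t|\le C$. The sum is a linear form in the shocks with coefficients $O(\sqrt\Lambda)$. By (S4), the term is uniformly $O_p(\sqrt{\ell\Lambda/T})=o_p(\ell^{-5})$.

In Case III it is
$$N^{-1}\sum_{t\le\tau}u_t(a)'\Sigma u_t(\tilde a)=N^{-1}\sum_{r,s\le N}\eta_r'K_{rs}\eta_s,\qquad K_{rs}=\sum_{t\le\tau}a_{t-r}'\Sigma\tilde a_{t-s},$$
where coefficients outside their supports are zero. We have $|K_{rs}|\le C$, and the row and column sums of $|K_{rs}|$ are $O(\Lambda)$. The centered diagonal part is negligible by (S11).

The off-diagonal part has mean zero and equals $N^{-1}\sum_r\eta_r'h_r$, with $h_r=\sum_{s<r}(K_{rs}+K_{sr}')\eta_s$. By (S4) and Hölder's inequality, uniformly in all indices,
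$$|h_r|^2\le C\ell\Big\{1+\Lambda^{3/4}\Big(\sum_s\kappa_s^4\Big)^{1/4}\Big\}=O_p(T\ell^{-11}).$$
A second use of (S4) bounds the off-diagonal part by $O_p(\ell^{-5})$. This proves (S9).

**Step 4. Martingale approximation.** Put $e_k=\mathbb E_{(k-1)g_1}\sum_{t\in I_k,\,t\le N}\zeta_t$ and
$$m_k(a)=N^{-1/2}\Big(\sum_{t\in I_k}\xi_t(a)-a_0'e_k\Big).$$
These are martingale differences. By (S2), $\|\mathbb E_{t-j}\zeta_t\|_2\le Cj^{-4/3}$, so $\|e_k\|_2\le C$.

Expand $\sum_ke_k$ into the projections $(\mathbb E_{t-j}-\mathbb E_{t-j-1})\zeta_t$. For each $j\ge1$ there are at most $CN\min(1,j/g_1)$ of them, and they are orthogonal. Hence
$$\Big\|N^{-1/2}\sum_ke_k\Big\|_2\le C\sum_j\min(1,j/g_1)^{1/2}j^{-4/3}\le Cg_1^{-1/3}\le C\ell^{-8}.$$
Thus $\sum_km_k(a)-L(a)=O_p(\ell^{-8})$ uniformly in $a$, and the two covariance matrices differ entrywise by $O(\ell^{-8})$.

Also $\mathbb E\,N^{-1}\sum|e_k|^2=O(1/g_1)$ and $\mathbb EQ_\tau(a,a)\le C$. By Cauchy–Schwarz, (S9) therefore holds with $\sum_km_k(a)m_k(\tilde a)$, summed up to any block, in place of $Q_\tau$.

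Finally, (S1) gives $\|\max_a|\xi_t(a)|\|_3\le CT^{1/q}$. Hence $\sum_k\mathbb E|m_k|_\infty^3\le Cg_1^3T^{3/q-1/2}=O(T^{-1/9})$. Lemma S4(a) and (S5) complete the proof. ∎
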